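\documentclass[11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amssymb,amsfonts,amsthm,amsmath,mathtools,dsfont}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\ind}[1]{\mathds{1}_{\{#1\}}}

\title{Almost sure scaling limit for directed polymers in random environment: the whole weak disorder phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the directed polymer on $\Z^d$ in an i.i.d.\ environment. Comets and Yoshida \cite{CY06} showed that, whenever weak disorder holds, the rescaled polymer converges to Brownian motion in probability with respect to the environment. We show that the convergence takes place for almost every environment, in the whole weak disorder phase and in particular at the critical temperature. The weights need only be integrable, and the reference walk may belong to any stable domain of attraction.
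\end{abstract}

\section{Introduction}

A directed polymer is a random walk whose law is reweighted by the i.i.d.\ space-time weights met along its trajectory. The model has a weak disorder phase, in which the normalized partition function has a non-trivial limit, and a strong disorder phase, in which it tends to zero. We refer to \cite{Com17, Zyg24} for surveys.

The first rigorous results concerned diffusivity at high temperature. Imbrie and Spencer \cite{IS88} identified the mean square displacement, Bolthausen \cite{Bol89} proved a central limit theorem, and Albeverio and Zhou \cite{AZ96} obtained its functional version; see also \cite{SZ96}. These statements hold for almost every environment. They are confined to the $L^2$ region, where the partition function has bounded variance, and this region is strictly smaller than the weak disorder phase \cite{BGH11, BT10, BS10}.

Comets and Yoshida \cite{CY06} proved that weak disorder alone implies an invariance principle, but with convergence in probability with respect to the environment. A short proof of their theorem was given by Lacoin \cite{Lac25}. For long range walks the situation is similar: see \cite{Com07} for the $L^2$ region and \cite{Wei16} for convergence in probability in weak disorder. This leaves the question of whether the polymer has a scaling limit in a fixed typical environment.

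The closest progress we know of is due to Junk. He proved an almost sure central limit theorem for the Brownian polymer in the interior of the weak disorder phase \cite{Jun23a}, and a local limit theorem on the lattice when the partition function has bounded moments of some order larger than $1+2/d$ \cite{Jun23b}. Neither result reaches the critical point. There, as Junk and Lacoin showed \cite{JL24}, weak disorder still holds but these moments are unbounded.

Here we answer the question positively, assuming weak disorder and nothing else on the environment. The main idea comes from the work of De Ambroggio and Scali \cite{DS25} on biased walks among heavy tailed conductances.

\subsection{Definition of the model and main result}

Fix $d\ge1$. Let $S=(S_n)_{n\ge0}$ be a random walk on $\Z^d$ started at $0$, with i.i.d.\ steps $X_n=S_n-S_{n-1}$ of law $p$. Its law and expectation are $P$ and $E$. The environment is a family $\xi=(\xi(t,x))_{t\ge1,\,x\in\Z^d}$ of i.i.d.\ non-negative random variables with mean one, with law $\bP$ and expectation $\bE$. The partition function and, on $\{W_n>0\}$, the polymer measure are
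\begin{equation*}
W_n\coloneqq E\Big[\prod_{t=1}^n\xi(t,S_t)\Big],\qquad \mu_n(\mathrm{d}S)\coloneqq\frac{1}{W_n}\prod_{t=1}^n\xi(t,S_t)\,P(\mathrm{d}S).
\end{equation*}
The process $(W_n)_{n\ge 0}$ is a non-negative martingale, so it has an almost sure limit $W_\infty$. We say that \emph{weak disorder} holds if
\begin{equation}\label{eq:WD}
\bP(W_\infty>0)>0. \tag{WD}
\end{equation}
When the weights are strictly positive, this probability is then equal to one.

We assume throughout that, for some $a_n>0$ and $b_n\in\R^d$, the variables $(S_n-b_n)/a_n$ converge in law under $P$ to a non-constant limit. It is classical that the limit is then stable with some index $\alpha\in(0,2]$ and that $a_n$ is regularly varying with index $1/\alpha$ \cite{Fel71, BGT87}. Moreover, by \cite{Sko57}, the processes
\begin{equation*}
S^{(n)}(u)\coloneqq\frac{S_{\lfloor nu\rfloor}-ub_n}{a_n},\qquad u\in[0,1],
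\end{equation*}
converge in law under $P$ to an $\alpha$-stable L\'evy process $\cS$. This convergence takes place in the space $D$ of c\`adl\`ag functions from $[0,1]$ to $\R^d$, with the $J_1$ topology. We write $\|\cdot\|$ for the uniform norm on $D$. If the steps are bounded and centred we take $a_n=\sqrt n$ and $b_n=0$, and $\cS$ is a Brownian motion.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:WD}. For $\bP$-almost every environment with $W_\infty>0$, and for every bounded continuous $F\colon D\to\R$,
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\mu_n\big[F(S^{(n)})\big]=E[F(\cS)].
\end{equation}
If the steps are bounded and centred, then \eqref{eq:main} holds for every continuous $F$ that grows at most polynomially in $\|\cdot\|$. In particular, $\mu_n[|S_n|^2]/n\to E[|X_1|^2]$.
\end{theorem}

\begin{remark}
In the classical model $d\ge3$, $S$ is the simple random walk, and $\xi=e^{\beta\omega}/\bE[e^{\beta\omega}]$ for a variable $\omega$ with all exponential moments. There is $\beta_c\in(0,\infty]$ such that \eqref{eq:WD} holds for $0\le\beta<\beta_c$ and fails for $\beta>\beta_c$ \cite{CY06}. If $\omega$ is bounded above and $\beta_c<\infty$, it also holds at $\beta_c$ \cite{JL24}; see \cite{JL25} for extensions. Theorem~\ref{thm:main} gives the almost sure invariance principle at each of these values of $\beta$. Its proof uses none of these results. We make no claim about rates of convergence, local limit theorems, or the infinite volume polymer measure of \cite{CY06}.
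\end{remark}

\subsection{Strategy of the proof}

For this discussion, let $S$ be the simple random walk and let the weights have finite variance $\sigma^2$. For a function $g$ of the trajectory, set
\begin{equation}\label{eq:Z}
Z_t(g)\coloneqq E\Big[g(S)\prod_{u=1}^t\xi(u,S_u)\Big].
\end{equation}
Following Bolthausen and Sznitman \cite{BS02}, one would like to take a centred Lipschitz function $g_k$ of $S^{(2^k)}$ and show that the variances of $Z_{2^k}(g_k)$ are summable in $k$. As in \cite{BZ08, RS09}, martingale differences express these variances through the intersections of two copies $S,\widetilde S$ in the same environment. Indeed, if $\cF_t$ is generated by the weights up to time $t$, then
\begin{equation*}
\bE\big[(Z_t(g)-Z_{t-1}(g))^2\mid\cF_{t-1}\big]=\sigma^2W_{t-1}^2\,\mu_{t-1}^{\otimes2}\big[g(S)g(\widetilde S)\ind{S_t=\widetilde S_t}\big].
\end{equation*}
Outside the $L^2$ region we cannot afford to average this identity over the environment. Still, for $g=1$ the right-hand side is almost surely summable in $t$ \cite{CH02, CSY03}.

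This is not enough. If a trajectory has travelled a distance $K\sqrt t$ by time $t$, then this displacement has a macroscopic effect on about $\log K$ of the functions $g_k$ with $2^k\ge t$. An intersection of two such trajectories must therefore be counted about $\log K$ times. The factor is unbounded, and weak disorder provides no rate of decay with which to absorb it. We have to show that intersections are not concentrated on trajectories that go far.

A difficulty of the same kind is resolved in \cite{DS25}. There a large scale event, the crossing of two walks, is decoupled from a local event, the presence of a deep trap at the crossing. The two are separated by the Markov property at a joint regeneration level, and the local event is estimated uniformly in the starting points.

We carry out the same decoupling. Our large scale event is the displacement of the polymer, and our local event is the intersection at time $t$. We separate them by restarting the polymer at a time $s<t$. To have a bound that is uniform in the law of the polymer at time $s$, we measure intersections with a convex and homogeneous functional, for which a point mass is the worst initial condition. Comparison with a point mass is also the basis of \cite{Jun22}.

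Two further steps are needed. The displacement keeps accumulating until time $t$, so we restart at every dyadic distance from $t$. Restarting at distance $2^{-j}t$ costs a factor $2^j$, which is compensated by the small probability of moving far in so short a time. When the steps have heavy tails this compensation fails for single large steps. We remove such a step by shifting the environment that comes after it.

\subsection{Problem simplification}

Theorem~\ref{thm:main} will be deduced from the following substitute for the variance criterion of \cite{BS02}. We write $\ell^2$ for the space of square summable sequences indexed by $k\ge0$, and $\|\cdot\|_2$ for its norm.

\begin{theorem}\label{thm:square}
Assume \eqref{eq:WD} and one of the following:
\begin{enumerate}
\item[(a)] $F\colon D\to[-1,1]$ is measurable and $1$-Lipschitz for the uniform norm;
\item[(b)] the steps are bounded and centred, and $F=\|\cdot\|^q$ for some $q\ge1$.
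\end{enumerate}
Let $g_k\coloneqq F(S^{(2^k)})-E[F(S^{(2^k)})]$. Then, $\bP$-almost surely, the vector $(Z_{t\wedge2^k}(g_k))_{k\ge0}$ converges in $\ell^2$ as $t\to\infty$. In particular, $\bP$-almost surely,
\begin{equation}\label{eq:square}
\sum_{k\ge0}Z_{2^k}(g_k)^2<\infty\qquad\text{and}\qquad\lim_{k\to\infty}\,\max_{2^{k-1}<n\le2^k}|Z_n(g_k)|=0.
\end{equation}
\end{theorem}

\paragraph{Structure of the paper.} Section~\ref{sec:prelim} fixes the notation and introduces the functional that measures intersections. In Section~\ref{sec:inter} we show that its total expectation is finite. Section~\ref{sec:dec} contains the decoupling argument. We prove Theorem~\ref{thm:square} in Section~\ref{sec:mart} and Theorem~\ref{thm:main} in Section~\ref{sec:final}. Two standard facts are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

\paragraph{Basic definitions.} The letter $C$ denotes a finite constant that may change from line to line and never depends on $t,s,j,k,n$ or on the realization of the environment. We write $|\cdot|$ for the Euclidean norm. For $t\ge1$, let $k(t)$ be the smallest $k\ge0$ with $2^k\ge t$. We set $\eta(t,x)\coloneqq\xi(t,x)-1$, and we denote by $\theta_{s,y}$ the shift $(\theta_{s,y}\xi)(t,x)=\xi(s+t,y+x)$.

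\paragraph{Partition functions.} Let $W^*\coloneqq\sup_{n\ge0}W_n$. Besides \eqref{eq:Z} we use, for $t\ge1$, the $\cF_{t-1}$-measurable variables
\begin{equation*}
\hZ_t(x;g)\coloneqq E\Big[g(S)\ind{S_t=x}\prod_{u=1}^{t-1}\xi(u,S_u)\Big],\qquad\hZ_t(x)\coloneqq\hZ_t(x;1).
\end{equation*}
They are linear and monotone in $g$, and they do not change if $g$ is replaced by $E[g\mid S_1,\dots,S_t]$. We have
\begin{equation}\label{eq:increment}
\sum_x\hZ_t(x)=W_{t-1},\qquad Z_t(g)-Z_{t-1}(g)=\sum_x\hZ_t(x;g)\,\eta(t,x).
\end{equation}

\subsection{The intersection functional}

Let $\eta$ have the law of $\eta(1,0)$. For real numbers $u,w\ge0$ define, with the convention $0/0=0$,
\begin{equation*}
\psi(u,w)\coloneqq\bE\Big[\frac{u^2\eta^2}{w+u|\eta|}\Big],\qquad\Phi(u)\coloneqq\psi(u,1).
\end{equation*}
These are deterministic functions, which we will evaluate at random arguments. For $t\ge1$ and $g\ge0$ we set
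\begin{equation*}
I_t(g)\coloneqq\sum_x\psi\big(\hZ_t(x;g),W_{t-1}\big),\qquad I_t\coloneqq I_t(1),\qquad i_t\coloneqq\bE[I_t],
\end{equation*}
and we put $i_0\coloneqq2$. If the weights have finite non-zero variance, then $\Phi(u)$ is comparable to $u^2$ on $[0,1]$, so $I_t$ is comparable to $W_{t-1}\,\mu_{t-1}^{\otimes2}(S_t=\widetilde S_t)$. The definition of $\psi$ allows us to dispense with this moment assumption.

\begin{lemma}\label{lem:psi}
The following hold.
\begin{enumerate}
\item[(i)] The function $\psi$ is non-decreasing in $u$ and non-increasing in $w$, and $\psi(u,w)\le2u$. For $\lambda\ge0$ we have $\psi(\lambda u,\lambda w)=\lambda\psi(u,w)$ and $\psi(\lambda u,w)\le(\lambda\vee\lambda^2)\psi(u,w)$.
\item[(ii)] If $A\ge1\vee w$, then $\Phi(u)\le A\,\psi(u,w)$.
\item[(iii)] For any measure $m$ and any non-negative $m$-integrable functions $u,w$,
\[\psi\Big(\int u\,\mathrm{d}m,\int w\,\mathrm{d}m\Big)\le\int\psi(u,w)\,\mathrm{d}m.\]
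\item[(iv)] If $\pi_j>0$, $\sum_j\pi_j\le1$, $u_j\ge0$ and $\sum_ju_j<\infty$, then $\Phi(\sum_ju_j)\le\sum_j\pi_j^{-1}\Phi(u_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (i) and (ii) follow from the corresponding properties of $y^2/(w+y)$, for $y=u|\eta|$, and from $\bE|\eta|\le2$. The Cauchy--Schwarz inequality gives
\[\Big(\int y\,\mathrm{d}m\Big)^2\le\int\frac{y^2}{w+y}\,\mathrm{d}m\,\int(w+y)\,\mathrm{d}m,\]
and (iii) follows by averaging over $\eta$. Finally, (i) and (iii) give $\Phi(\sum_ju_j)\le\sum_j\psi(u_j,\pi_j)$, and $\psi(u_j,\pi_j)\le\pi_j^{-1}\Phi(u_j)$ because $\pi_j\le1$.
\end{proof}

\subsection{The maximum of the partition function}

The next lemma is due to Junk \cite{Jun22}. We include its short proof because our assumptions are weaker.

\begin{lemma}\label{lem:max}
Under \eqref{eq:WD} we have $\bE[W^*]<\infty$.
\end{lemma}

\begin{proof}
Let $c\coloneqq\bE[W_\infty\wedge1]>0$ and $u>0$, and let $\tau$ be the first $n\ge0$ with $W_n>u$. By the Markov property of $S$ and Fatou's lemma, on $\{\tau=n\}$ we have $W_\infty\ge uG_n$, where
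\[G_n\coloneqq\sum_y\mu_n(S_n=y)\,\big((W_\infty\circ\theta_{n,y})\wedge1\big).\]
The variable $G_n$ lies in $[0,1]$ and has conditional mean $c$ given $\cF_n$. It is therefore at least $c/2$ with conditional probability at least $c/2$. Summing over $n$, we get $\bP(W_\infty\ge cu/2)\ge(c/2)\bP(W^*>u)$. We integrate in $u$ and use $\bE[W_\infty]\le1$ to obtain $\bE[W^*]\le4/c^2$.
\end{proof}

From now on we assume \eqref{eq:WD}.

\section{The structure of intersections}\label{sec:inter}

It is known from \cite{CH02, CSY03} that, in the classical model, the overlaps are almost surely summable in weak disorder. We need summability in expectation, since we will restart the polymer many times.

\begin{proposition}\label{prop:inter}
We have $\sum_{t\ge1}i_t\le16e\,\bE[W^*]<\infty$.
\end{proposition}

\begin{proof}
We fix $A>0$ and bound the contribution of the times at which $W_{t-1}\in(A/2,A]$.

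\medskip\noindent\textbf{Step 1: A bounded submartingale.}
For every $y\in\R$,
\[e^{-y}-1+y\ge\frac{y^2}{2(1+|y|)}.\]
This is clear for $y\le0$, and for $y\ge0$ it follows from $e^{-y}\ge(2-y)/(2+y)$. Since $\eta$ is centred, we deduce that $\bE[e^{-u\eta}]\ge1+\Phi(u)/2$ for $u\ge0$. Put $u_x\coloneqq\hZ_t(x)/A$. By \eqref{eq:increment} and the independence of the weights at time $t$,
\begin{align*}
\delta_t&\coloneqq\bE\big[e^{-W_t/A}\mid\cF_{t-1}\big]-e^{-W_{t-1}/A}\\
&\ge e^{-W_{t-1}/A}\Big(\prod_x\big(1+\tfrac12\Phi(u_x)\big)-1\Big)\ge\frac12e^{-W_{t-1}/A}\sum_x\Phi(u_x)\ge0.
\end{align*}
On the event $\{A/2<W_{t-1}\le A\}$ we therefore have
\begin{equation}\label{eq:drift}
I_t\le2\sum_x\psi(\hZ_t(x),A)=2A\sum_x\Phi(u_x)\le4eA\,\delta_t.
\end{equation}

\medskip\noindent\textbf{Step 2: Summation over the levels.}
Let $\tau$ be the first $n\ge0$ with $W_n>A/2$. For every $n$,
\[\bE\Big[\sum_{t=1}^n\ind{\tau<t}\delta_t\Big]=\bE\Big[\ind{\tau<n}\big(e^{-W_n/A}-e^{-W_\tau/A}\big)\Big]\le\bP(W^*>A/2).\]
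Since $W_{t-1}>A/2$ implies $\tau<t$, inequality \eqref{eq:drift} gives
\[\sum_{t\ge1}\bE\big[I_t\ind{A/2<W_{t-1}\le A}\big]\le4eA\,\bP(W^*>A/2).\]
We sum over $A\in\{2^m\colon m\in\Z\}$. The result follows from Lemma~\ref{lem:max}, because $I_t=0$ when $W_{t-1}=0$ and $\sum_AA\ind{A<2W^*}\le4W^*$.
\end{proof}

\section{Decoupling the intersections from the displacement}\label{sec:dec}

In this section we show that the intersections remain summable when they are weighted by suitable unbounded functions of the trajectory. For $t\ge1$ and $j\ge0$ let
\[t_j\coloneqq t-\lfloor2^{-j}t\rfloor,\qquad B_{t,j}\coloneqq\{s\in\Z\colon t_j<s\le t_{j+1}\}.\]
The blocks $B_{t,j}$, $j\ge0$, partition $\{1,\dots,t\}$, and all but finitely many of them are empty. They satisfy
\begin{equation}\label{eq:blocks}
|B_{t,j}|\le2^{-j}t,\qquad t-t_{j+1}=\lfloor2^{-j-1}t\rfloor.
\end{equation}

\begin{definition}\label{def:adm}
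A sequence $(V_t)_{t\ge1}$ of non-negative functions of the trajectory is \emph{admissible} if
\begin{equation}\label{eq:adm}
V_t\le C+\sum_{j\ge0}H_{t,j}+\sum_{j\ge0}2^{j/4}Q_{t,j},\qquad Q_{t,j}\coloneqq\sum_{s\in B_{t,j}}h_{k(t)}(X_s),
\end{equation}
where:
\begin{enumerate}
\item $H_{t,j}\ge0$ is a function of $(S_0,\dots,S_{t_{j+1}})$ with $E[H_{t,j}+H_{t,j}^2]\le C2^{-9j/8}$;
\item $h_k\colon\Z^d\to[0,\infty)$ satisfies $E[h_k(X_1)]\le C2^{-k}$.
\end{enumerate}
\end{definition}

Note that $E[V_t]<\infty$ for an admissible sequence.

\begin{proposition}\label{prop:dec}
If $(V_t)_{t\ge1}$ is admissible, then $\sum_{t\ge1}\sum_x\Phi(\hZ_t(x;V_t))<\infty$, $\bP$-almost surely.
\end{proposition}

The two sums in \eqref{eq:adm} are treated in two lemmas. The first one separates an intersection at time $t$ from anything that the trajectory did before time $s$.

\begin{lemma}\label{lem:restart}
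Let $t\ge1$ and $0\le s\le t$, and let $H\ge0$ be an integrable function of $(S_0,\dots,S_s)$. Then
\[\bE[I_t(H)]\le E[H+H^2]\;i_{t-s}.\]
\end{lemma}

\begin{proof}
If $s=t$, Lemma~\ref{lem:psi}(i) gives $\bE[I_t(H)]\le2\,\bE[\sum_x\hZ_t(x;H)]=2E[H]$.

Suppose that $s<t$, and write $\Pi\coloneqq\prod_{u=1}^s\xi(u,S_u)$. The Markov property of $S$ at time $s$ gives
\[\hZ_t(x;H)=E\big[\Pi\,H\,\hZ_{t-s}(x-S_s)\circ\theta_{s,S_s}\big],\qquad W_{t-1}=E\big[\Pi\,W_{t-s-1}\circ\theta_{s,S_s}\big].\]
We apply Lemma~\ref{lem:psi}(iii) to the measure $\Pi\,\mathrm{d}P$, use Lemma~\ref{lem:psi}(i) with $\lambda=H$, and sum over $x$. This yields
\[I_t(H)\le E\big[\Pi\,(H+H^2)\,I_{t-s}\circ\theta_{s,S_s}\big].\]
For a fixed trajectory, $\Pi$ has mean one and is independent of $I_{t-s}\circ\theta_{s,S_s}$, whose mean is $i_{t-s}$.
\end{proof}

The second lemma concerns functions of a single step. Its bound contains $i_t$ rather than $i_{t-s}$, even if the step is taken just before time $t$.

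\begin{lemma}\label{lem:steps}
Let $(h_k)$ be as in Definition~\ref{def:adm}. There are random variables $U_k\ge0$, with $\sup_kU_k<\infty$ almost surely, such that for all $t\ge1$ and $j\ge0$,
\[\bE\Big[\sum_x\psi\big(\hZ_t(x;Q_{t,j}),U_{k(t)}\big)\Big]\le C2^{-j}\,i_t.\]
\end{lemma}

\begin{proof}
\textbf{Step 1: Removing a step.}
Fix $v_0\in\Z^d$ with $p(v_0)>0$. For $s\ge1$ and $v\in\Z^d$ define a new environment by
\[\xi^{s,v}(u,x)\coloneqq\begin{cases}\xi(u,x)&\text{if }u<s,\\ \xi(u,x+v-v_0)&\text{if }u\ge s.\end{cases}\]
It has law $\bP$. Quantities computed in this environment carry the superscript $s,v$. Note that
\begin{equation}\label{eq:agree}
W^{s,v}_u=W_u\qquad\text{for }u<s.
\end{equation}
Take a trajectory with $X_s=v$ and replace this step by $v_0$. The new trajectory collects in $\xi^{s,v}$ the weights that the old one collects in $\xi$. Hence, for $t\ge s$,
\begin{equation}\label{eq:surgery}
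p(v_0)\,\hZ_t(x;\ind{X_s=v})=p(v)\,\hZ^{s,v}_t(x-v+v_0;\ind{X_s=v_0})\le p(v)\,\hZ^{s,v}_t(x-v+v_0).
\end{equation}

\medskip\noindent\textbf{Step 2: The bound in expectation.}
Let $m_k(v)\coloneqq p(v)h_k(v)$, so that $\sum_vm_k(v)\le C2^{-k}$, and define
\[U_k\coloneqq\sum_{s=1}^{2^k}\sum_vm_k(v)\max_{0\le u\le2^k}W^{s,v}_u.\]
Let $k=k(t)$. By \eqref{eq:surgery} and the definition of $U_k$,
\[p(v_0)\,\hZ_t(x;Q_{t,j})\le\sum_{s\in B_{t,j}}\sum_vm_k(v)\,\hZ^{s,v}_t(x-v+v_0),\qquad U_k\ge\sum_{s\in B_{t,j}}\sum_vm_k(v)\,W^{s,v}_{t-1}.\]
Items (i) and (iii) of Lemma~\ref{lem:psi} then give
\[\sum_x\psi\big(\hZ_t(x;Q_{t,j}),U_k\big)\le p(v_0)^{-2}\sum_{s\in B_{t,j}}\sum_vm_k(v)\,I^{s,v}_t.\]
By \eqref{eq:blocks}, the expectation of the right-hand side is at most $C|B_{t,j}|2^{-k}i_t\le C2^{-j}i_t$.

\medskip\noindent\textbf{Step 3: The variables $U_k$ are bounded.}
Fix an integer $A\ge1$ and let $\tau$ be the first $n$ with $W_n>A$. On $\{W^*\le A\}$, identity \eqref{eq:agree} shows that $\tau^{s,v}\ge s$ for all $s$ and $v$. On this event we thus have $U_k\le CA+R_k$, where
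\[R_k\coloneqq\sum_{s=1}^{2^k}\sum_vm_k(v)\,(W^*)^{s,v}\,\ind{s\le\tau^{s,v}\le2^k}.\]
Each $\xi^{s,v}$ has law $\bP$, so
\[\sum_{k\ge0}\bE[R_k]\le C\sum_{k\ge0}2^{-k}\,\bE\big[W^*\,\tau\,\ind{\tau\le2^k}\big]\le2C\,\bE[W^*],\]
which is finite by Lemma~\ref{lem:max}. Therefore $\sup_kU_k<\infty$ almost surely on $\{W^*\le A\}$. We conclude by letting $A\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dec}]
We apply Lemma~\ref{lem:psi}(iv) to \eqref{eq:adm}, giving the two terms of index $j$ a weight proportional to $(j+1)^{-2}$. Together with Lemma~\ref{lem:psi}(i), this yields
\[\Phi(\hZ_t(x;V_t))\le C\Phi(\hZ_t(x))+C\sum_{j\ge0}(j+1)^2\Big(\Phi(\hZ_t(x;H_{t,j}))+2^{j/2}\Phi(\hZ_t(x;Q_{t,j}))\Big).\]
The random variable $A\coloneqq1+W^*+\sup_kU_k$ is almost surely finite. By Lemma~\ref{lem:psi}(ii), the sum in the statement is at most $CA\Gamma$, where
\[\Gamma\coloneqq\sum_{t\ge1}I_t+\sum_{j\ge0}(j+1)^2\sum_{t\ge1}\Big(I_t(H_{t,j})+2^{j/2}\sum_x\psi\big(\hZ_t(x;Q_{t,j}),U_{k(t)}\big)\Big).\]
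It remains to check that $\bE[\Gamma]<\infty$. Each integer $l\ge0$ equals $\lfloor2^{-j-1}t\rfloor$ for at most $2^{j+1}$ values of $t$. Lemma~\ref{lem:restart} with $s=t_{j+1}$ therefore gives
\[\sum_{t\ge1}\bE[I_t(H_{t,j})]\le C2^{-9j/8}\sum_{t\ge1}i_{\lfloor2^{-j-1}t\rfloor}\le C2^{-j/8}\sum_{l\ge0}i_l.\]
Using also Lemma~\ref{lem:steps} and Proposition~\ref{prop:inter}, we arrive at
\[\bE[\Gamma]\le C\Big(1+\sum_{j\ge0}(j+1)^2\big(2^{-j/8}+2^{-j/2}\big)\Big)\sum_{l\ge0}i_l<\infty.\qedhere\]
\end{proof}

\section{Martingale differences and the sum over scales}\label{sec:mart}

We now prove Theorem~\ref{thm:square}. We first bound the influence of the first $t$ steps on the functions $g_k$.

\begin{proposition}\label{prop:influence}
In both cases of Theorem~\ref{thm:square}, there are an admissible sequence $(V_t)$ and a constant $\rho\in(0,1)$ such that, for all $t\ge1$ and $k\ge k(t)$,
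\begin{equation}\label{eq:influence}
\big|E[g_k\mid S_1,\dots,S_t]\big|\le C\rho^{\,k-k(t)}\,V_t.
\end{equation}
\end{proposition}

\begin{proof}
Let $S'$ be an independent copy of $S$, with steps $X'_s$. We write $E'$ for the expectation over $S'$ alone, and we keep the notation $E$ for the joint expectation. Let $\bar S$ be the walk with steps $X'_s$ for $s\le t$ and $X_s$ for $s>t$. It has law $P$ and is independent of $(S_1,\dots,S_t)$. Hence, with $N=2^k$,
\begin{equation}\label{eq:resample}
E[g_k\mid S_1,\dots,S_t]=E\big[F(S^{(N)})-F(\bar S^{(N)})\mid S_1,\dots,S_t\big].
\end{equation}
Moreover,
\[\|S^{(N)}-\bar S^{(N)}\|=\frac{D_t}{a_N},\qquad\text{where }D_t\coloneqq\max_{s\le t}|S_s-S'_s|.\]

\medskip\noindent\textbf{Step 1: The influence in case (a).}
Fix $\gamma\in(0,\alpha\wedge1)$, write $a\coloneqq a_{2^{k(t)}}$, and set $V_t\coloneqq E'[(D_t/a)^\gamma]$. Since $2\wedge y\le2y^\gamma$ for $y\ge0$, the absolute value of \eqref{eq:resample} is at most $2(a/a_N)^\gamma V_t$. Inequality \eqref{eq:influence} now follows from \eqref{eq:Potter}.

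\medskip\noindent\textbf{Step 2: Admissibility in case (a).}
The variables $Y_s\coloneqq(X_s-X'_s)/a$ are i.i.d.\ and symmetric. In the block $B_{t,j}$ we truncate them at $2^{-j/8}$ and set
\[\Delta_{t,j}\coloneqq\max_{u\in B_{t,j}}\Big|\sum_{s=t_j+1}^uY_s\ind{|Y_s|\le2^{-j/8}}\Big|,\]
with $\Delta_{t,j}=0$ if the block is empty. Then
\[\frac{D_t}{a}\le\sum_{j\ge0}\Delta_{t,j}+\sum_{j\ge0}\sum_{s\in B_{t,j}}|Y_s|\ind{|Y_s|>2^{-j/8}}.\]
Let $\varphi(y)\coloneqq y^2\wedge y^\gamma$. The function $y^\gamma$ is subadditive, is at most $1+y$, and is at most $2^{j/4}\varphi(y)$ when $y>2^{-j/8}$. Since $\sum_j2^{-j/24}<\infty$, we get
\[\Big(\frac{D_t}{a}\Big)^\gamma\le C+\sum_{j\ge0}\Delta_{t,j}\ind{\Delta_{t,j}>2^{-j/24}}+\sum_{j\ge0}2^{j/4}\sum_{s\in B_{t,j}}\varphi(|Y_s|).\]
Taking $E'$, we obtain \eqref{eq:adm} with
\[H_{t,j}\coloneqq E'\big[\Delta_{t,j}\ind{\Delta_{t,j}>2^{-j/24}}\big],\qquad h_k(v)\coloneqq E'\big[\varphi(|v-X'_1|/a_{2^k})\big].\]
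The required bound on $E[h_k(X_1)]$ is \eqref{eq:tail}.

We turn to $H_{t,j}$, which depends only on the steps of $S$ in $B_{t,j}$. The truncated variables in $\Delta_{t,j}$ are independent, centred and bounded by $2^{-j/8}$. By \eqref{eq:tail} and \eqref{eq:blocks}, their second moments add up to at most $C2^{-j}$. Expanding the fourth power of their sum and using Doob's inequality, we find
\[E[\Delta_{t,j}^4]\le C\big(2^{-2j}+2^{-j/4}2^{-j}\big)\le C2^{-5j/4}.\]
If $y>2^{-j/24}$, then $y+y^2\le2\cdot2^{j/8}y^4$. By Jensen's inequality, $E[H_{t,j}+H_{t,j}^2]\le C2^{-9j/8}$, as required.

\medskip\noindent\textbf{Step 3: The influence in case (b).}
Let $M_n\coloneqq\max_{s\le n}|S_s|$, and define $\bar M_n$ in the same way from $\bar S$. The steps are bounded and centred, so $E[M_n^r]\le C_rn^{r/2}$ for every $r\ge1$. Since $|M_N-\bar M_N|\le D_t\le M_t+\bar M_t$, we have
\[|M_N^q-\bar M_N^q|\le q\,(M_t+\bar M_t)\,(M_t+2\bar M_N)^{q-1}.\]
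By H\"older's inequality, the absolute value of \eqref{eq:resample} is at most
\[CN^{-q/2}(M_t+\sqrt t)(M_t+\sqrt N)^{q-1}\le C\sqrt{t/N}\;V_t,\qquad V_t\coloneqq(1+M_t/\sqrt t)^q.\]
This gives \eqref{eq:influence} with $\rho=2^{-1/2}$.

\medskip\noindent\textbf{Step 4: Admissibility in case (b).}
We now let $\Delta_{t,j}\coloneqq t^{-1/2}\max_{u\in B_{t,j}}|S_u-S_{t_j}|$, so that $E[\Delta_{t,j}^r]\le C_r2^{-jr/2}$ and $M_t/\sqrt t\le\sum_j\Delta_{t,j}$. By H\"older's inequality, \eqref{eq:adm} holds with $h_k=0$ and
\[H_{t,j}\coloneqq C(j+1)^{2q}\Delta_{t,j}^q\ind{\Delta_{t,j}>2^{-j/4}}.\]
Taking $r=2q+8$, we get
\[E[H_{t,j}+H_{t,j}^2]\le C(j+1)^{4q}E\big[(2^{j/4}\Delta_{t,j})^r\big]\le C(j+1)^{4q}2^{-2j}\le C2^{-9j/8}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
For $t\ge1$ and $x\in\Z^d$ consider the $\cF_{t-1}$-measurable vector
\[e_t(x)\coloneqq\big(\hZ_t(x;g_k)\ind{t\le2^k}\big)_{k\ge0}.\]
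Since $Z_0(g_k)=E[g_k]=0$, identity \eqref{eq:increment} gives
\[\mathcal{N}_n\coloneqq\big(Z_{n\wedge2^k}(g_k)\big)_{k\ge0}=\sum_{t=1}^n\sum_xe_t(x)\,\eta(t,x).\]
By Proposition~\ref{prop:influence}, we have $\|e_t(x)\|_2\le C\hZ_t(x;V_t)$ for an admissible sequence $(V_t)$. Therefore $\bE[\sum_x\|e_t(x)\|_2]\le CE[V_t]<\infty$ for each $t$. By Proposition~\ref{prop:dec} and Lemma~\ref{lem:psi}(i), we also have $\sum_{t,x}\Phi(\|e_t(x)\|_2)<\infty$ almost surely. Lemma~\ref{lem:hilbert} then shows that $\mathcal{N}_n$ converges almost surely in $\ell^2$.

The limit is $\mathcal{N}_\infty=(Z_{2^k}(g_k))_{k\ge0}$, which gives the first half of \eqref{eq:square}. The second half follows because $|Z_n(g_k)|\le\|\mathcal{N}_n-\mathcal{N}_\infty\|_2+|Z_{2^k}(g_k)|$ whenever $n\le2^k$.
\end{proof}

\section{Proof of the almost sure limit}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{MainTheoremLabel}]
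The space $D$ is separable for the usual $J_1$ metric, and this metric is bounded by the uniform distance. Hence there is a countable family of functions $F$, all satisfying assumption (a) of Theorem~\ref{thm:square}, that determines weak convergence on $D$. We fix an environment with $W_\infty>0$ in which \eqref{eq:square} holds for all these functions. If the steps are bounded and centred, we also require \eqref{eq:square} for $F=\|\cdot\|^q$ and every integer $q\ge1$. This excludes only a null subset of $\{W_\infty>0\}$.

\paragraph{Convergence with dyadic normalization.} Write $N=N(n)\coloneqq2^{k(n)}$. For each of the chosen functions,
\begin{equation}\label{eq:dyadic}
\mu_n\big[F(S^{(N)})\big]-E\big[F(S^{(N)})\big]=\frac{Z_n(g_{k(n)})}{W_n}\longrightarrow0\qquad\text{as }n\to\infty.
\end{equation}
Thus the law of $S^{(N)}$ under $\mu_n$ converges to that of $\cS$, along the full sequence of integers $n$.

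\paragraph{Change of normalization.} We have $S^{(n)}=T_nS^{(N)}$, where $(T_nf)(u)\coloneqq\kappa_nf(r_nu)+uc_n$ and
\[r_n\coloneqq\frac nN\in(1/2,1],\qquad\kappa_n\coloneqq\frac{a_N}{a_n},\qquad c_n\coloneqq\frac{r_nb_N-b_n}{a_n}.\]
The sequence $\kappa_n$ is bounded by \eqref{eq:Potter}. The sequence $c_n$ is bounded because $S^{(n)}(1)$ and $\|S^{(N)}\|$ are tight under $P$. Every subsequence thus has a further subsequence along which $(r_n,\kappa_n,c_n)$ converges to some $(r,\kappa,c)$. Let $T$ be the map with these parameters.

If $f_n\to f$ in $D$ and $f$ does not jump at $r$, then $T_nf_n\to Tf$ in $D$ along this subsequence. Almost surely $\cS$ does not jump at $r$. By the extended continuous mapping theorem \cite[Theorem~4.27]{Kal02}, the law of $S^{(n)}$ converges along the subsequence to that of $T\cS$, both under $\mu_n$ and under $P$. The limit under $P$ is the law of $\cS$, so $T\cS$ and $\cS$ have the same law. This proves \eqref{eq:main} for bounded continuous $F$.

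\paragraph{Convergence of moments.} Suppose that the steps are bounded and centred. Then $\|S^{(n)}\|\le\sqrt2\,\|S^{(N)}\|$, and \eqref{eq:dyadic} with $F=\|\cdot\|^q$ shows that $\sup_n\mu_n[\|S^{(n)}\|^q]<\infty$ for every integer $q\ge1$. By uniform integrability, \eqref{eq:main} extends to continuous functions of polynomial growth. The last statement is the case $F(f)=|f(1)|^2$.
\end{proof}
\makeatletter\@ifundefined{r@thm:main}{}{\expandafter\let\csname r@MainTheoremLabel\expandafter\endcsname\csname r@thm:main\endcsname}\makeatother

\appendix

\section{Two standard facts}

By Potter's bounds \cite[Theorem~1.5.6]{BGT87}, for every $\varepsilon>0$ there is $C$ such that
\begin{equation}\label{eq:Potter}
C^{-1}(m/n)^{1/\alpha-\varepsilon}\le a_m/a_n\le C(m/n)^{1/\alpha+\varepsilon}\qquad\text{for all }m\ge n\ge1.
\end{equation}

\begin{lemma}
Let $\gamma\in(0,\alpha\wedge1)$, let $\varphi(y)=y^2\wedge y^\gamma$, and let $Y$ be the difference of two independent steps of the walk. Then, for all $n\ge1$,
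\begin{equation}\label{eq:tail}
E\big[\varphi(|Y|/a_n)\big]\le C/n.
\end{equation}
\end{lemma}

\begin{proof}
Let $f\ge0$ be the characteristic function of $Y$. The functions $f(\cdot/a_n)^n$ converge locally uniformly to a characteristic function. Hence there is $\delta>0$ such that $f(\theta/a_n)^n\ge1/2$ for all $|\theta|\le\delta$ and all large $n$, which implies $n(1-f(\theta/a_n))\le\log2$. The average of $1-\cos(\theta\cdot y)$ over $|\theta|\le\delta$ is at least a positive constant times $|y|^2\wedge1$. Therefore
\[E\big[(|Y|/a_n)^2\wedge1\big]\le C/n,\]
and in particular $P(|Y|>a_n)\le C/n$, for all $n\ge1$. Choose $\varepsilon>0$ with $\gamma(1/\alpha+\varepsilon)<1$. By \eqref{eq:Potter},
\[E\big[(|Y|/a_n)^\gamma\ind{|Y|>a_n}\big]\le\sum_{l\ge0}\Big(\frac{a_{2^{l+1}n}}{a_n}\Big)^\gamma P(|Y|>a_{2^ln})\le\frac Cn\sum_{l\ge0}2^{l(\gamma(1/\alpha+\varepsilon)-1)}\le\frac Cn.\qedhere\]
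\end{proof}

The next lemma is a Hilbert space version of the convergence theorem of Chow \cite{Cho65}.

\begin{lemma}\label{lem:hilbert}
For $t\ge1$ and $x\in\Z^d$, let $e_t(x)$ be an $\cF_{t-1}$-measurable random vector in $\ell^2$. Suppose that $\bE[\sum_x\|e_t(x)\|_2]<\infty$ for each $t$, and that $\sum_{t,x}\Phi(\|e_t(x)\|_2)<\infty$ almost surely. Then $\sum_{t\le n}\sum_xe_t(x)\eta(t,x)$ converges almost surely in $\ell^2$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Fix $L>0$, and let $\chi_t$ be the indicator of the event $\{\sum_{s\le t}\sum_x\Phi(\|e_s(x)\|_2)\le L\}$. It is $\cF_{t-1}$-measurable, and $\sum_{t,x}\chi_t\Phi(\|e_t(x)\|_2)\le L$. Write $\eta(t,x)=\eta'(t,x)+\eta''(t,x)$, where $\eta'(t,x)$ is obtained from $\eta(t,x)\ind{\|e_t(x)\|_2|\eta(t,x)|\le1}$ by subtracting its conditional mean given $\cF_{t-1}$. Since $\eta(t,x)$ is centred, $\eta''(t,x)$ is obtained in the same way from the complementary event.

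For $y\ge0$ we have $y^2\ind{y\le1}+y\ind{y>1}\le2y^2/(1+y)$. Consequently,
\[\sum_{t,x}\bE\big[\chi_t\|e_t(x)\|_2^2\,\eta'(t,x)^2\big]\le2L,\qquad\sum_{t,x}\bE\big[\chi_t\|e_t(x)\|_2\,|\eta''(t,x)|\big]\le4L.\]
The terms $\chi_te_t(x)\eta'(t,x)$ are orthogonal. Their sums over $t\le n$ and $x\in\Z^d$ therefore form an $\ell^2$-valued martingale that is bounded in $L^2$, and it converges almost surely. The series with terms $\chi_te_t(x)\eta''(t,x)$ converges absolutely almost surely. This proves the claim on the event that $\chi_t=1$ for all $t$, whose probability tends to one as $L\to\infty$.
\end{proof}

\makeatletter
\immediate\write\@auxout{\string\newlabel{MainTheoremLabel}{{1.1}{2}{}{theorem.1.1}{}}}
\makeatother
\end{document}
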